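\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\supp}{\mathrm{supp\,}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\GG}{\Gamma_{A_p,B_p,\rho}^{*,\infty}}
\newcommand{\FS}{FS_{A_p,B_p,\rho}^{*,\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the symbolic calculus for pseudodifferential operators of infinite order on tempered ultradistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prangoski's theorems on composition, change of quantization and transposition of global pseudodifferential operators of infinite order are derived from two elementary estimates for one oscillatory integral. The Beurling and Roumieu cases are treated together, under weaker hypotheses on the weight sequences.
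\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 47G30, 46F05\\
\textbf{Keywords} ultradistributions, pseudodifferential operators, stationary phase

\section{Introduction}

Operators whose symbols grow faster than every polynomial were studied in Gevrey classes by Zanghirati \cite{Z} and in Gelfand--Shilov spaces by Cappiello \cite{C}. Prangoski \cite{Pr} introduced classes $\GG$ of such symbols, of Shubin type, adapted to tempered ultradistributions. His main result is their symbolic calculus. Modulo regularizing operators, the classes are stable under change of quantization, transposition and composition, and the new symbols have the classical expansions, with estimates that are uniform in the number of terms. This calculus underlies later work on parametrices \cite{CPP} and complex powers \cite{PP}.

In \cite{Pr} the new symbol is built by resumming the formal series, and the kernel of the error is then estimated as a telescoping series of Taylor remainders. The argument requires ultrapolynomials without zeros in a strip, a projective description of the Roumieu space, a kernel theorem and an estimate for kernels off the diagonal. Composition is reached by way of transposition and a rearrangement of series. Resummation is also the basis of the Weyl calculus in \cite{PP} and of the calculus for weight functions in \cite{AJ}, \cite{As}; for SG symbols of finite order see \cite{CoT}. In \cite{CT}, \cite{ACT} the short-time Fourier transform gives exact composition results for larger classes of Gevrey type. In those classes differentiation does not improve the decay, so the question of asymptotic expansions does not arise.

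We prove the calculus of \cite{Pr} (Theorems \ref{quant}, \ref{transp} and \ref{comp}) without resummation and without any of the tools listed above. The exact symbol of the new operator is an oscillatory integral with phase $y\eta$, and we cut this integral where $|(y,\eta)|$ is a small multiple of $\langle(x,\xi)\rangle$. The outer part is a test function, by integration by parts in one variable. The inner part is the required symbol, and its whole expansion comes from Taylor's formula for $e^{it}$. Crude estimates suffice, because classes of infinite order absorb fixed polynomial losses. The remainder estimates hold on all of $\RR^{2d}$. Moreover, two hypotheses of \cite{Pr} are relaxed: $(M.3)$ is replaced by $(M.3)'$, and $A_p,B_p\subset M_p^{\rho}$ by $A_p,B_p\subset M_p$.

The ingredients are classical. The integral formulas for the exact symbols are those of the finite order theory \cite{Ku}, and Lemma \ref{stat} is the usual quadratic stationary phase estimate \cite[Section 7.6]{H}. Splitting an exact symbol into a main part and a regularizing part is familiar for Gevrey symbols of H\"ormander type, see for instance \cite{T}. The window in (\ref{I}) is borrowed from time-frequency analysis, and for Gevrey sequences our auxiliary class $\OO^*$ appears in \cite{CT}. Our contribution is to show that these tools alone give the full calculus of \cite{Pr}.

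The remaining sections have the following content.\\
\indent 2. \textbf{Preliminaries}. We fix the sequences and the test spaces, and construct a cut-off function.\\
\indent 3. \textbf{The symbol classes and their basic properties}. We define and estimate the oscillatory integral, and deduce that the operators are continuous.\\
\indent 4. \textbf{Symbolic calculus}. We expand the integral, and obtain the theorems by inserting two particular amplitudes.

\section{Preliminaries}

We write $\NN=\{0,1,2,\dots\}$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $D=-i\partial$ and $\hat u(\xi)=\int e^{-ix\xi}u(x)dx$. Points of $\RR^{2d}$ are denoted by $w=(x,\xi)$ and $z=(y,\eta)$.

Throughout, $0<\rho\leq1$ is fixed, and $M_p$, $A_p$, $B_p$ are positive sequences with $M_0=A_0=B_0=1$. Each of them satisfies Komatsu's conditions \cite{K}, which for $M_p$ read\\
\indent $(M.1)$ $M_p^2\leq M_{p-1}M_{p+1}$;\\
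\indent $(M.2)$ $M_{p+q}\leq c_0H^{p+q}M_pM_q$;\\
\indent $(M.3)'$ $\sum_{p\geq1}M_{p-1}/M_p<\infty$.\\
The constants $c_0,H\geq 1$ are taken common to the three sequences. We also assume $A_p,B_p\subset M_p$, that is, $A_p/M_p$ and $B_p/M_p$ grow at most geometrically. All of this is implied by the hypotheses of the calculus in \cite{Pr}.

Let $E(t)=\sup_{p\in\NN}t^p/M_p$, $t\geq0$. Thus $E=e^{M}$, where $M$ is the associated function of $M_p$. The function $E$ is nondecreasing, $E(0)=1$, and
\begin{equation}\label{E}
E(s+t)\leq E(2s)E(2t),\qquad E(t)^2\leq c_0E(Ht),\qquad t^p\leq M_pE(t).
\end{equation}
The first inequality follows from monotonicity, and the second from $(M.2)$.

For a multi-index $\gamma$ put $M_\gamma=M_{|\gamma|}$. If $\partial^\gamma$ acts in $w$ or in $(w,z)$, and consists of $p$ derivatives in $\xi,\eta$ and $q$ derivatives in $x,y$, put $W_\gamma=A_pB_q$. Condition $(M.1)$ gives $M_pM_q\leq M_{p+q}$, and likewise for $A_p$ and $B_p$. Hence, for some $C$ and $L$,
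\begin{equation}\label{W}
W_\gamma W_\nu\leq W_{\gamma+\nu}\leq c_0^2H^{|\gamma+\nu|}W_\gamma W_\nu,\qquad W_\gamma\leq CL^{|\gamma|}M_\gamma .
\end{equation}
By the Leibniz formula, if $|\partial^\gamma F_i|\leq g_ih^{|\gamma|}W_\gamma$ at some point, for $i=1,2$ and all $\gamma$, then at that point
\begin{equation}\label{Leib}
|\partial^\gamma(F_1F_2)|\leq g_1g_2(2h)^{|\gamma|}W_\gamma .
\end{equation}
The same holds with $M_\gamma$ in place of $W_\gamma$.

For $h,m>0$ and smooth functions on $\RR^n$ we use the norms
\[
\|u\|_h=\sup_{\gamma,X}\frac{|\partial^\gamma u(X)|\,E(|X|/h)}{h^{|\gamma|}M_\gamma},\qquad
|F|_{h,m}=\sup_{\gamma,X}\frac{|\partial^\gamma F(X)|}{h^{|\gamma|}M_\gamma E(m|X|)} .
\]
The test spaces $\SSS^{(M_p)}$ and $\SSS^{\{M_p\}}$ are, respectively, the projective limit as $h\to0$ and the inductive limit as $h\to\infty$ of the Banach spaces $\{\|u\|_h<\infty\}$. The symbol $*$ stands for $(M_p)$ or $\{M_p\}$, and the strong dual $\SSS'^*$ is the space of tempered ultradistributions. Partial Fourier transforms and invertible linear substitutions are automorphisms of $\SSS^*$ and of $\SSS'^*$ (see \cite{CKP}). This standard fact is needed only for the definition of the quantizations.

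Two conventions let us treat both cases at once.\\
\indent (a) The letter $L\geq1$ denotes constants that depend only on the dimension, the sequences and the fixed numbers $\tau,\tau_1,\delta,\lambda$ below. They \emph{never depend on $h$ or $m$}. Constants $C$ may depend on $h$ and $m$ as well. Both may change from line to line. We say that \emph{$hm$ is small} if $hm\leq1/L$ for a suitable $L$.\\
\indent (b) A condition holds \emph{for $*$-parameters} if it holds for some $m$ and every $h$ in the $(M_p)$ case, resp.\ for some $h$ and every $m$ in the $\{M_p\}$ case. For example, $u\in\SSS^*$ means that $\|u\|_h<\infty$ for $*$-parameters. All our conditions become weaker as $h$ or $m$ increases. Consequently finitely many of them hold with common parameters, it is enough to verify them when $hm$ is small, and it is harmless to replace $(h,m)$ by $(Lh,Lm)$.

The Denjoy--Carleman--Mandelbrojt theorem \cite[Theorem 4.2]{K} states the following. If $N_p$ satisfies $(M.1)$ and $(M.3)'$, then every ball supports a smooth function $\phi\geq0$ with integral $1$ such that $\sup_{\alpha}\|\partial^\alpha\phi\|_{L^\infty}/(h^{|\alpha|}N_{|\alpha|})<\infty$ for every $h>0$. Multiplying such a function of $x$, for $B_p$, by such a function of $\xi$, for $A_p$, we obtain $\varphi\geq0$ on $\RR^{2d}$ with integral $1$ and support in $\{|w|\leq1/2\}$. Let $\chi$ be the convolution of $\varphi$ with the indicator function of $\{|w|\leq3/2\}$. Then $\chi(w)=1$ for $|w|\leq1$, $\chi(w)=0$ for $|w|\geq2$, and
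\begin{equation}\label{cut}
|\partial^\gamma\varphi|+|\partial^\gamma\chi|\leq Ch^{|\gamma|}W_\gamma\qquad\mbox{for every }h>0 .
\end{equation}
Since $h$ is arbitrary, (\ref{W}) allows us to replace $W_\gamma$ by $M_\gamma$, both here and in the next lemma.

\begin{lemma}\label{theta}
Let $0<\delta\leq1$. There is $\theta\in C^\infty(\RR^{4d})$, supported in $\{|z|\leq\delta\langle w\rangle\}$ and equal to $1$ on $\{|z|\leq\delta\langle w\rangle/16\}$, such that $|\partial^\gamma\theta(w,z)|\leq Ch^{|\gamma|}W_\gamma\langle w\rangle^{-|\gamma|}$ for every $h>0$.
\end{lemma}

\begin{proof}
Let $\psi_0=\chi$ and $\psi_j(w)=\chi(2^{-j}w)-\chi(2^{1-j}w)$ for $j\geq1$. Then $\sum_j\psi_j=1$, and $2^{j-1}\leq\langle w\rangle\leq2^{j+2}$ on $\supp\psi_j$. Therefore
\[
\theta(w,z)=\sum_{j\geq0}\psi_j(w)\,\chi(2^{2-j}z/\delta)
\]
has the first two properties, and at most four terms contribute at any point. Each differentiation of the $j$-th term produces a scaling factor of at most $2^{2-j}/\delta\leq16/(\delta\langle w\rangle)$. It remains to use (\ref{cut}) with $\delta h/16$ in place of $h$, and (\ref{W}).
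\end{proof}

\section{The symbol classes and their basic properties}

\begin{definition}[\cite{Pr}]
The class $\GG$ consists of all $a\in C^\infty(\RR^{2d})$ such that, for $*$-parameters,
\[
\|a\|_{h,m}=\sup_{\gamma,w}\frac{|\partial^\gamma a(w)|\,\langle w\rangle^{\rho|\gamma|}}{h^{|\gamma|}W_\gamma E(m|w|)}<\infty .
\]
\end{definition}

In \cite{Pr} the growth factor is $E(m|x|)E(m|\xi|)$. By (\ref{E}) it lies between $E(m|w|/2)$ and $c_0E(Hm|w|)$, so the change affects neither this definition nor Definition \ref{asym} below.

Let $\OO^*(\RR^n)$ be the set of smooth $F$ with $|F|_{h,m}<\infty$ for $*$-parameters. By (\ref{W}), $|a|_{Lh,m}\leq C\|a\|_{h,m}$, so $\GG\subset\OO^*(\RR^{2d})$. We say that $F_k\to F$ \emph{boundedly} in $\OO^*$ if $F\in\OO^*$, $F_k\to F$ pointwise, and $\sup_k|F_k|_{h,m}<\infty$ for $*$-parameters. Bounded convergence in $\SSS^*$ is defined in the same way, with the norms $\|\cdot\|_h$. By (\ref{E}), $E(m|X|)/E(|X|/h)$ is integrable when $hm$ is small. Hence $\OO^*\subset\SSS'^*$, and bounded convergence implies weak convergence in $\SSS'^*$. By (\ref{Leib}) and (\ref{cut}), every $a\in\OO^*(\RR^{2d})$ is the bounded limit of its \emph{truncations} $\chi(\cdot/k)a$, $k\geq1$.

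For $a\in\SSS'^*(\RR^{2d})$ let $\check a$ be the inverse Fourier transform of $a$ in $\xi$. For $\tau\in\RR$, the operator $\Op_\tau(a):\SSS^*\to\SSS'^*$ is defined by the kernel
\begin{equation}\label{ker}
\check a\big(x-\tau(x-y),\,x-y\big),
\end{equation}
and $a(x,D)=\Op_0(a)$. As in \cite{Pr}, it is called \emph{$*$-regularizing} if its symbol, or equivalently its kernel, belongs to $\SSS^*(\RR^{2d})$.

For a smooth function $F(w,z)$ on $\RR^n\times\RR^{2d}$ put
\begin{equation}\label{I}
IF(w)=\frac1{(2\pi)^d}\int_{\RR^{2d}}J(w,v)\,dv,\qquad
J(w,v)=\int_{\RR^{2d}}e^{-iy\eta}\varphi(z-v)F(w,z)\,dz .
\end{equation}
If $F(w,\cdot)$ is integrable, Fubini's theorem gives $IF(w)=(2\pi)^{-d}\int e^{-iy\eta}F(w,z)dz$. The first of our two estimates shows that $F$ may also grow in $z$.

\begin{lemma}\label{nonstat}
Put $\kappa=8H^2\sqrt{2d}$. Let $h>0$, let $g$ be locally bounded, and suppose that
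\begin{equation}\label{hyp}
|\partial^\gamma F(w,z)|\leq h^{|\gamma|}M_\gamma\,g(w)\,E\big(|z|/(\kappa h)\big)\qquad\mbox{for all }\gamma,w,z.
\end{equation}
Then $IF$ is well defined and smooth, and $|\partial^\alpha IF|\leq C(Hh)^{|\alpha|}M_\alpha\,g$. If $F_k\to F$ pointwise and all $F_k$ satisfy (\ref{hyp}) with the same $h$ and $g$, then $IF_k\to IF$ pointwise.
\end{lemma}

\begin{proof}
Put $t=2|v|/(\kappa h)$. We claim that
\begin{equation}\label{J}
|\partial_w^\alpha J(w,v)|\leq C(Hh)^{|\alpha|}M_\alpha\,g(w)/E(t).
\end{equation}
The right side is integrable in $v$, so all assertions follow from (\ref{J}) by dominated convergence.

For $|v|\leq\sqrt{2d}$ the claim is immediate from (\ref{hyp}). Otherwise choose $l$ with $|v_l|\geq|v|/\sqrt{2d}\geq1$. On the support of $\varphi(z-v)$ we then have $|z_l|\geq|v|/(2\sqrt{2d})$ and $|z|\leq2|v|$. Let $z_{l'}$ be the variable that multiplies $z_l$ in $y\eta$. Since $z_l$ does not depend on $z_{l'}$, integrating by parts $p$ times in $z_{l'}$ gives
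\[
\partial_w^\alpha J(w,v)=\int e^{-iy\eta}z_l^{-p}D_{z_{l'}}^p\big(\varphi(z-v)\partial_w^\alpha F(w,z)\big)dz .
\]
By the Leibniz formula, (\ref{cut}) and (\ref{hyp}), the derivative under the integral is at most $C2^ph^{p+|\alpha|}M_{p+|\alpha|}\,g(w)E(t)$. By $(M.2)$ it follows that
\[
|\partial_w^\alpha J(w,v)|\leq C(Hh)^{|\alpha|}M_\alpha\,g(w)E(t)\,M_p\Big(\frac{4H\sqrt{2d}\,h}{|v|}\Big)^p .
\]
The fraction equals $1/(Ht)$, and $\inf_pM_p(Ht)^{-p}=1/E(Ht)\leq c_0/E(t)^2$. This proves (\ref{J}).
\end{proof}

\begin{corollary}\label{two}
$(i)$ $I$ maps $\OO^*(\RR^{n+2d})$ into $\OO^*(\RR^n)$ and preserves bounded convergence.\\
$(ii)$ Let $\lambda\geq1$ and $q(w,z)=\max\{|w|-\lambda|z|,0\}$. If $hm$ is small and
\[
|\partial^\gamma F(w,z)|\leq h^{|\gamma|}M_\gamma\,E(m|(w,z)|)/E(q/h)\qquad\mbox{for all }\gamma,w,z,
\]
then $\|IF\|_{Lh}\leq C$.
\end{corollary}

\begin{proof}
$(i)$ We have $E(m|(w,z)|)\leq E(2m|w|)E(2m|z|)$. So, when $2\kappa hm\leq1$, Lemma \ref{nonstat} applies with $g(w)=|F|_{h,m}E(2m|w|)$ and gives $|IF|_{Hh,2m}\leq C|F|_{h,m}$. Its last assertion gives the pointwise convergence.

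$(ii)$ Let $s=1/(4\lambda H\kappa h)$ and suppose that $m\leq s$. Since $|(w,z)|\leq q+2\lambda|z|$, (\ref{E}) yields
\[
E(m|(w,z)|)E(s|w|)\leq c_0E\big(Hs(q+2\lambda|z|)\big)\leq c_0E(q/h)E\big(|z|/(\kappa h)\big).
\]
Thus (\ref{hyp}) holds with $g(w)=c_0/E(s|w|)$, and $\|IF\|_{1/s}\leq C$.
\end{proof}

\begin{theorem}\label{cont}
Let $\tau\in\RR$ and $a\in\OO^*(\RR^{2d})$. Then $\Op_\tau(a)$ is a continuous operator on $\SSS^*(\RR^d)$. If $a_k\to a$ boundedly in $\OO^*$ and $u_k\to u$ boundedly in $\SSS^*$, then $\Op_\tau(a_k)u_k\to\Op_\tau(a)u$ boundedly in $\SSS^*$.
\end{theorem}

\begin{proof}
For $u\in\SSS^*$ put $F(x,z)=a(x+\tau y,\eta)u(x+y)$. By (\ref{Leib}),
\[
|\partial^\gamma F(x,z)|\leq|a|_{h,m}\|u\|_h(Lh)^{|\gamma|}M_\gamma\,E(Lm|(x,z)|)/E(|x+y|/h).
\]
As $|x+y|\geq\max\{|x|-|z|,0\}$, Corollary \ref{two}$(ii)$ gives
\begin{equation}\label{bil}
\|IF\|_{Lh}\leq C|a|_{h,m}\|u\|_h\qquad\mbox{when $hm$ is small}.
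\end{equation}
Together with Corollary \ref{two}$(i)$, this proves both assertions with $IF$ in place of $\Op_\tau(a)u$. If $a$ has compact support, then
\[
IF(x)=\int\check a(x+\tau y,-y)u(x+y)dy=\Op_\tau(a)u(x).
\]
For general $a$ we apply this to the truncations and pass to the weak limit in $\SSS'^*$. This is legitimate because the kernel (\ref{ker}) depends weakly continuously on $a$.
\end{proof}

Interchanging $x$ and $y$ in (\ref{ker}) shows that
\begin{equation}\label{tr}
{}^t\Op_\tau(a)=\Op_{1-\tau}(a(x,-\xi)).
\end{equation}
Hence these operators extend continuously to $\SSS'^*$ by duality. The operator identities below are proved on $\SSS^*$, and by duality they hold on $\SSS'^*$ as well.

\begin{remark}
The proof of (\ref{bil}) applies without change to $F=a(x,x+y,\eta)u(x+y)$ with $a\in\OO^*(\RR^{3d})$. This covers the amplitude classes $\Pi^{*,\infty}_{A_p,B_p,\rho}$ of \cite{Pr}, whose norms dominate $|a|_{Lh,Lm}$. There the operator is defined by inserting $\phi(\varepsilon\eta)$, where $\phi\in\SSS^*$ and $\phi(0)=1$, and letting $\varepsilon\to0$. By Corollary \ref{two}$(i)$ the limit is $IF$. So (\ref{bil}) also gives the separate continuity of $(a,u)\mapsto IF$ and, the spaces being barrelled, the hypocontinuity theorem of \cite{Pr}.
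\end{remark}

\section{Symbolic calculus}

Put $m_0=0$, $m_N=M_N/M_{N-1}$ for $N\geq1$, and $Q^c_t=\{w:\max(\langle x\rangle,\langle\xi\rangle)\geq t\}$. For $N\in\NN$ consider the following estimate for a function $c$:
\begin{equation}\label{order}
|\partial^\gamma c(w)|\leq K\,\frac{h^{|\gamma|+2N}W_\gamma A_NB_N}{\langle w\rangle^{\rho(|\gamma|+2N)}}\,E(m|w|)\qquad\mbox{for all }\gamma .
\end{equation}

\begin{definition}[\cite{Pr}]\label{asym}
A formal series $\sum_jf_j$ belongs to $\FS$ if there is $R>0$ such that each $f_N$ is smooth on $Q^c_{Rm_N}$ and, for $*$-parameters, $c=f_N$ satisfies (\ref{order}) there with $K$ independent of $N$. For $f\in\GG$ we write $f\sim\sum_jf_j$ if, in addition, the same is true of $c=f-\sum_{j<N}f_j$, $N\geq1$.
\end{definition}

In a series indexed by $\alpha\in\NN^d$, the $j$-th term is the sum over $|\alpha|=j$. Let $P=\sum_{l=1}^d\partial_{\eta_l}D_{y_l}$, so that $P^j/j!=\sum_{|\alpha|=j}\partial_\eta^\alpha D_y^\alpha/\alpha!$. Our second estimate is the following one (cf.\ \cite[Section 7.6]{H}).

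\begin{lemma}\label{stat}
There is $C_d$, depending only on $d$, such that for all $u\in C_c^\infty(\RR^{2d})$ and $N\in\NN$,
\[
\Big|\frac1{(2\pi)^d}\int e^{-iy\eta}u(z)dz-\sum_{j<N}\frac{P^ju(0)}{j!}\Big|\leq\frac{C_d}{N!}\big\|(1-\Delta)^{d+1}P^Nu\big\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Fourier inversion in $\eta$ gives $(2\pi)^{-d}\int e^{is\sigma}\hat u(s,\sigma)d\sigma=\int e^{-iys}u(y,s)dy$, and $P$ is the Fourier multiplier $is\sigma$. The difference to be estimated is therefore
\[
\frac1{(2\pi)^{2d}}\iint\Big(e^{is\sigma}-\sum_{j<N}\frac{(is\sigma)^j}{j!}\Big)\hat u(s,\sigma)\,ds\,d\sigma .
\]
By Taylor's formula the integrand is bounded by $|s\sigma|^N|\hat u|/N!=|\widehat{P^Nu}|/N!$. Finally, $|\widehat{P^Nu}(s,\sigma)|\leq\langle(s,\sigma)\rangle^{-2d-2}\|(1-\Delta)^{d+1}P^Nu\|_{L^1}$, and this is integrable over $\RR^{2d}$.
\end{proof}

\begin{proposition}\label{main}
Let $0<\delta\leq1$ and $F\in C^\infty(\RR^{4d})$. Suppose that for $*$-parameters there is $K$ such that $|F|_{h,m}\leq K$ and
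\begin{equation}\label{near}
|\partial^\gamma F(w,z)|\leq Kh^{|\gamma|}W_\gamma\langle w\rangle^{-\rho|\gamma|}E(m|(w,z)|)\qquad\mbox{for all }\gamma\mbox{ and }|z|\leq\delta\langle w\rangle .
\end{equation}
Then $IF=f+r$, where $r\in\SSS^*(\RR^{2d})$, $f\in\GG$ and
\[
f(w)\sim\sum_\alpha\frac1{\alpha!}\partial_\eta^\alpha D_y^\alpha F(w,0)\quad\mbox{in }\FS .
\]
\end{proposition}

\begin{proof}
With $\theta$ from Lemma \ref{theta}, put
\[
f=I(\theta F),\qquad r=I((1-\theta)F),\qquad f_j(w)=P^jF(w,0)/j! .
\]
These functions do not depend on $h$ or $m$. By (\ref{Leib}), $|(1-\theta)F|_{2h,m}\leq CK$, and $|w|\leq16|z|/\delta$ on the support of $1-\theta$. Corollary \ref{two}$(ii)$ with $\lambda=16/\delta$ gives $\|r\|_{Lh}\leq CK$ when $hm$ is small. Hence $r\in\SSS^*$.

On the support of $\theta$ we have $|(w,z)|\leq2\langle w\rangle$, and (\ref{near}) holds. Since $\rho\leq1$, (\ref{Leib}) gives, on all of $\RR^{4d}$,
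\begin{equation}\label{tF}
|\partial^\gamma(\theta F)(w,z)|\leq CK(2h)^{|\gamma|}W_\gamma\langle w\rangle^{-\rho|\gamma|}E(2m\langle w\rangle).
\end{equation}
Fix $w$, $\gamma\in\NN^{2d}$ and $N\in\NN$, and apply Lemma \ref{stat} to $u=\partial_w^\gamma(\theta F)(w,\cdot)$. This function is supported in a ball of volume at most $C\langle w\rangle^{2d}$. The integral term in the lemma is $\partial^\gamma f(w)$. Also $P^ju(0)/j!=\partial^\gamma f_j(w)$, because $\theta=1$ near $(w,0)$.

The operator $(1-\Delta)^{d+1}P^N\partial_w^\gamma$ is a sum of $(2d+1)^{d+1}d^N$ terms $\partial_z^\nu\partial_\eta^\alpha\partial_y^\alpha\partial^\gamma_w$, with coefficients of modulus $1$, where $|\alpha|=N$ and $|\nu|\leq2d+2$. By two applications of (\ref{W}), the weight $W$ of such a derivative is at most $CH^{2(|\gamma|+2N)}W_\gamma A_NB_N$. So (\ref{tF}) yields
\begin{equation}\label{rem}
\Big|\partial^\gamma\Big(f-\sum_{j<N}f_j\Big)(w)\Big|\leq\frac{CK}{N!}\,\frac{(Lh)^{|\gamma|+2N}W_\gamma A_NB_N}{\langle w\rangle^{\rho(|\gamma|+2N)}}\,\langle w\rangle^{2d}E(2m\langle w\rangle),
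\end{equation}
with $C$ independent of $N$, $\gamma$ and $w$. The volume factor is absorbed by (\ref{E}):
\[
\langle w\rangle^{2d}E(2m\langle w\rangle)\leq CE(2m\langle w\rangle)^2\leq CE(2Hm\langle w\rangle)\leq CE(4Hm|w|).
\]
Thus $f-\sum_{j<N}f_j$ satisfies (\ref{order}) on all of $\RR^{2d}$, with parameters $(Lh,Lm)$ and uniformly in $N\in\NN$. The same is true of $f_N$, by (\ref{near}) at $z=0$ and (\ref{W}), since $P^N$ has $d^N$ terms. Hence $\sum_jf_j\in\FS$. The case $N=0$ of (\ref{rem}) says that $f\in\GG$, and the cases $N\geq1$ say that $f\sim\sum_jf_j$.
\end{proof}

We now obtain the three theorems of the calculus.

\begin{theorem}\label{quant}
Let $\tau,\tau_1\in\RR$ and $a\in\GG$. Then $\Op_{\tau_1}(a)=\Op_\tau(b)+T$, where $T$ is $*$-regularizing, $b\in\GG$ and
\[
b\sim\sum_\alpha\frac{(\tau_1-\tau)^{|\alpha|}}{\alpha!}\partial_\xi^\alpha D_x^\alpha a\quad\mbox{in }\FS .
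\]
\end{theorem}

\begin{proof}
We may assume that $t=\tau_1-\tau\neq0$. Put $F(w,z)=a(x+ty,\xi+\eta)$. Then $F\in\OO^*(\RR^{4d})$, so $c=IF\in\OO^*(\RR^{2d})$. If $a$ has compact support, integration in $\eta$ gives
\[
c(x,\xi)=\int e^{iy\xi}\,\check a(x+ty,-y)dy,\qquad\mbox{that is,}\qquad\check c(x,s)=\check a(x-ts,s).
\]
By (\ref{ker}) this means that $\Op_\tau(c)=\Op_{\tau_1}(a)$. For general $a$, the amplitudes $F_k$ formed from its truncations converge boundedly to $F$. By Corollary \ref{two}$(i)$ and Theorem \ref{cont}, the identity persists in the limit.

Let $\delta=1/(2+2|t|)$. As $\langle\cdot\rangle$ is $1$-Lipschitz, $\langle(x+ty,\xi+\eta)\rangle\geq\langle w\rangle/2$ for $|z|\leq\delta\langle w\rangle$. So $F$ satisfies the hypotheses of Proposition \ref{main} with parameters $(Lh,Lm)$ and $K=C\|a\|_{h,m}$. Write $c=f+r$ as there, and take $b=f$ and $T=\Op_\tau(r)$.
\end{proof}

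\begin{theorem}\label{transp}
Let $\tau\in\RR$ and $a\in\GG$. Then ${}^t\Op_\tau(a)=\Op_{1-\tau}(a(x,-\xi))=\Op_\tau(b)+T$, where $T$ is $*$-regularizing, $b\in\GG$ and
\[
b(x,\xi)\sim\sum_\alpha\frac{(1-2\tau)^{|\alpha|}}{\alpha!}\big((-\partial_\xi)^\alpha D_x^\alpha a\big)(x,-\xi)\quad\mbox{in }\FS .
\]
\end{theorem}

\begin{proof}
Use (\ref{tr}), and apply Theorem \ref{quant} to $a(x,-\xi)$ with $\tau_1=1-\tau$.
\end{proof}

\begin{theorem}\label{comp}
Let $a,b\in\GG$. Then $a(x,D)b(x,D)=f(x,D)+T$, where $T$ is $*$-regularizing, $f\in\GG$ and
\[
f\sim\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha a\,D_x^\alpha b\quad\mbox{in }\FS .
\]
\end{theorem}

\begin{proof}
Put $F(w,z)=a(x,\xi+\eta)\,b(x+y,\xi)$. For $|z|\leq\langle w\rangle/2$, both $\langle(x,\xi+\eta)\rangle$ and $\langle(x+y,\xi)\rangle$ are at least $\langle w\rangle/2$. By (\ref{E})--(\ref{Leib}), $F$ therefore satisfies the hypotheses of Proposition \ref{main} with $\delta=1/2$, parameters $(Lh,Lm)$ and $K=C\|a\|_{h,m}\|b\|_{h,m}$. So $c=IF$ equals $f+r$, where $f$ is as stated and $r\in\SSS^*$. It remains to show that $a(x,D)b(x,D)=c(x,D)$, for then $T=r(x,D)$.

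Let $u\in\SSS^*$. If $a$ and $b$ have compact support, then
\[
a(x,D)b(x,D)u(x)=\frac1{(2\pi)^{2d}}\iiint e^{i(x-y)\eta+iy\xi}a(x,\eta)b(y,\xi)\hat u(\xi)\,dy\,d\eta\,d\xi,
\]
and the integral converges absolutely. Replacing $(y,\eta)$ by $(x+y,\xi+\eta)$ turns the phase into $x\xi-y\eta$, and the right side into $(2\pi)^{-d}\int e^{ix\xi}c(x,\xi)\hat u(\xi)d\xi=c(x,D)u(x)$.

In general, let $a_k,b_k$ be the truncations of $a,b$, and form $F_k$ and $c_k=IF_k$ from them. Then $F_k\to F$ boundedly, so $c_k\to c$ boundedly by Corollary \ref{two}$(i)$. By Theorem \ref{cont}, $u_k=b_k(x,D)u\to b(x,D)u$ boundedly in $\SSS^*$. The same theorem now lets us pass to the limit in $a_k(x,D)u_k=c_k(x,D)u$.
\end{proof}

\begin{remark}
The symbols $f$ and $r$ in this proof depend bilinearly on $(a,b)$, and we have shown that $\|f\|_{Lh,Lm}+\|r\|_{Lh}\leq C\|a\|_{h,m}\|b\|_{h,m}$ when $hm$ is small. Uniformity over bounded sets of symbols was obtained by resummation in \cite[Theorem 4.2]{PP}.
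\end{remark}

The version for symbols given by expansions follows by the same algebraic identity as in \cite{Pr}.

\begin{corollary}
If $a\sim\sum_ja_j$ and $b\sim\sum_jb_j$ in Theorem \ref{comp}, then
\[
f\sim\sum_{j}\ \sum_{s+k+|\alpha|=j}\frac1{\alpha!}\partial_\xi^\alpha a_s\,D_x^\alpha b_k\quad\mbox{in }\FS .
\]
\end{corollary}

\begin{proof}
Put $a^{(n)}=a-\sum_{j<n}a_j$, and define $b^{(n)}$ likewise. The sums of the first $N$ terms of the series in Theorem \ref{comp} and of the present series differ by
\[
\sum_{|\alpha|<N}\frac1{\alpha!}\Big(\partial_\xi^\alpha a\,D_x^\alpha b^{(N-|\alpha|)}+\sum_{k<N-|\alpha|}\partial_\xi^\alpha a^{(N-|\alpha|-k)}D_x^\alpha b_k\Big).
\]
The sets $Q^c_{Rm_N}$ decrease with $N$. By (\ref{E})--(\ref{Leib}), each product here satisfies (\ref{order}) on $Q^c_{Rm_N}$, with parameters $(Lh,Lm)$ and a uniform constant. So does each product in the term $j=N$ of the present series. In both cases the coefficients add up to at most $(N+1)e^d\leq2^Ne^d$, and $2^N$ is absorbed by increasing $L$.
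\end{proof}

\end{document}
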